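# A Flat, Gapped $\mathbb Z_2$ Topological Band for Ultracold Atoms in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct optical lattices for four-state atoms whose lowest Kramers pair of bands is a three-dimensional strong topological insulator, with a proven gap and an arbitrarily small width. In the limit of strong coupling the band is exactly flat and its Bloch functions are known in closed form. On a body-centered cubic lattice the gap exceeds one quarter of the Fermi energy of the free gas at the same density. This is within a factor of four of an upper limit valid for any optical potential with one filled Kramers pair. The construction rests on a three-dimensional counterpart of the Aharonov–Casher zero modes, carried by a crystal of SU(2) hedgehogs with resonant cores.

---

With time-reversal symmetry (TRS), a three-dimensional (3D) band insulator can be a strong topological insulator, distinguished by a $\mathbb Z_2$ invariant [1,2]. Little is known about what interactions do to such a band when it is partly filled. In two dimensions (2D) the analogous question is studied in the lowest Landau level, which is flat, topological and gapped. It would be valuable to have a 3D band with the same three properties in a system with controllable interactions.

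Béri and Cooper [3] showed that light coupling four internal atomic states can produce $\mathbb Z_2$ bands in 2D and 3D, without a tight-binding limit. Their general 3D argument fixes the parities of the four lowest bands but does not ensure a gap. The gap was found numerically for chosen parameters, and the bands are dispersive. Later progress on flatness has been in 2D. Optical flux lattices approach Landau levels as the number of internal states grows [4]. Dark-state lattices can realize the Aharonov–Casher (AC) Hamiltonian [5], whose lowest band is exactly flat [6,7], and two time-reversed copies of such a band give a flat quantum spin Hall band.

In 3D the existing models each lack one ingredient. Tight-binding models can have nearly flat strong $\mathbb Z_2$ bands [8], but finite-range hopping cannot make them both exactly flat and gapped [9]. The exactly flat strong $\mathbb Z_2$ bands found recently by Li *et al.* [10] touch other bands. The quaternionic Landau levels of Li and Wu [11] are flat and gapped, but their potentials grow without bound, so the system is not periodic.

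In this Letter we obtain all these properties together, using the Hamiltonians of Ref. [3] with the minimal number of internal states and a single filled Kramers pair. We take the dark-state strategy from Refs. [6,7], and the use of solutions of $\vec\sigma\cdot\nabla\chi=0$ from Ref. [11]. The new ingredient is a resonant core at each lattice site, which admits the poles that periodic solutions require. All results are derived analytically.

We set $\hbar=2m=1$ and consider two Kramers doublets, $e$ and $g$, with

$$\hat H_V=\hat{\mathbf p}^2\,\mathbb 1_4+V\hat M(\mathbf r).\tag{1}$$

TRS, $\hat\theta=i\sigma_y\hat K$, holds if each $2\times2$ block of $\hat M$ is a real combination of $\mathbb 1_2$ and $i\vec\sigma$ [3].

Take any Bravais lattice, with cell volume $v$. Let $r$ and $\mathbf n$ be the distance and direction from the nearest site. Let $R$ be half the nearest-neighbor spacing and $R_c$ the largest value of $r$. Choose $0<b<R$ and any smooth angle $\alpha(r)$ equal to $\pi/2$ for $r\le b$ and to $0$ for $r\ge R$. The columns of the $4\times 2$ matrices

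$$\Xi=\begin{pmatrix}i\sin\alpha\;\vec\sigma\cdot\mathbf n\\ \cos\alpha\end{pmatrix},\qquad \Xi_\perp=\begin{pmatrix}\cos\alpha\\ i\sin\alpha\;\vec\sigma\cdot\mathbf n\end{pmatrix}\tag{2}$$

form orthonormal dark and bright doublets, with $e$ as the upper block. Our optical potential is

$$V\hat M=V\,\Xi_\perp\Xi_\perp^\dagger-\Phi\,\mathbb 1_4-V\,1_{r<\epsilon}\,\hat\Pi_e,$$

$$\Phi=\Big(\alpha'-\frac{\sin\alpha\cos\alpha}{r}\Big)^2,\qquad \epsilon=\frac{\pi}{2\sqrt V},\tag{3}$$

where $\hat\Pi_e$ projects onto $e$. This potential is bounded and preserves TRS. A dark atom moves freely in $g$ between the spheres $r=R$ and is converted to $e$ on entering one. At the center it meets a small well with an $s$-wave resonance at zero energy.

To state the result, let $q>0$ be any number satisfying

$$qb<\frac\pi2,\qquad \gamma+q(R_c-b)\le\arctan(qR_c),\qquad \gamma\equiv\operatorname{arccot}\Big(\cot qb+\frac1{qb}\Big).\tag{4}$$

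All small $q$ qualify, since then $\gamma\simeq qb/2$. We prove the following.

(i) For all sufficiently large $V$, the bands $E_1\le E_2\le\dots$ of $\hat H_V$ obey

$$-\frac cV\le E_1(\mathbf k)\le E_2(\mathbf k)\le0,\qquad E_3(\mathbf k)\ge q^2-\frac cV.\tag{5}$$

Throughout, $c$ denotes constants independent of $\mathbf k$ and $V$.

(ii) The lowest two bands have the $\mathbb Z_2$ invariants $(1;000)$.

(iii) As $V\to\infty$ they converge to an exactly flat band of a local Hamiltonian $\hat H_\infty$, which has a gap of at least $q^2$.

The natural unit for the gap is $E_F=(6\pi^2/v)^{2/3}$, the Fermi energy of a free two-component gas with two atoms per cell. For the body-centered cubic (bcc) lattice, $R_c=\sqrt{5/3}\,R$ and $E_F=4.522/R^2$. Take $b=0.9R$ and $q=1.07/R$. Then $\cot qb+1/qb=1.734>\sqrt3$, so $\gamma<\pi/6$ and

$$\gamma+q(R_c-b)<0.943<0.944<\arctan(qR_c).$$

Thus Eq. (4) holds, with $q^2>0.253E_F$. The gap $\Delta$ and bandwidth $W$ therefore satisfy

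$$\Delta>E_F/4,\qquad W\le c/V\tag{6}$$

at large $V$. A gentler texture, $b=R/2$, allows $q=0.71/R$ and still gives $\Delta>0.11E_F$.

***Dark-state Hamiltonian.*** All wavefunctions below obey the Bloch condition at wavevector $\mathbf k$, and integrals run over the Wigner–Seitz cell. We derive identities for smooth functions vanishing near the sites. These are dense in the space $H^1$ of functions with finite kinetic energy, and Hardy's inequality extends the identities to all of $H^1$.

Write $s=\sin^2\alpha$. An atom in the state $\Xi\psi$ feels the hedgehog gauge field $i\Xi^\dagger\nabla\Xi=s\,\mathbf n\times\vec\sigma/r$. Define

$$\hat Q=\vec\sigma\cdot\Big(\nabla-\frac{s\,\mathbf n}{r}\Big)=\rho^{1/2}\,\vec\sigma\cdot\nabla\,\rho^{-1/2},\qquad \rho(r)=\exp\Big(-2\int_r^R\frac{s(t)}{t}\,dt\Big).\tag{7}$$

Here $\rho=1$ for $r\ge R$ and $\rho\propto r^2$ for $r\le b$. The adjoint is $\hat Q^\dagger=-\vec\sigma\cdot(\nabla+s\,\mathbf n/r)$.

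Using $\|\vec\sigma\cdot\nabla\psi\|=\|\nabla\psi\|$ and $\vec\sigma\cdot\nabla=\vec\sigma\cdot\mathbf n\,(\partial_r-\vec\sigma\cdot\mathbf L/r)$, we find

$$\Big\|\vec\sigma\cdot\Big(\nabla\mp\frac{s\,\mathbf n}r\Big)\psi\Big\|^2=\int\Big[\,\Big|\partial_r\psi\mp\frac{s\psi}{r}\Big|^2+|\nabla_{\!\parallel}\psi|^2\pm\frac{2s}{r^2}\,\psi^\dagger\vec\sigma\cdot\mathbf L\,\psi\Big],\tag{8}$$

where $\nabla_{\!\parallel}$ is the angular gradient. With the upper sign, a radial integration by parts gives

$$\|\hat Q\psi\|^2=\|\nabla\psi\|^2+\int\psi^\dagger\,\frac{s^2+s+rs'+2s\,\vec\sigma\cdot\mathbf L}{r^2}\,\psi .$$

On the other hand, the identity $(\vec\sigma\cdot\mathbf n)\mathbf L^2(\vec\sigma\cdot\mathbf n)=\mathbf L^2+2(\vec\sigma\cdot\mathbf L+1)$ gives

$$\|\nabla(\Xi\psi)\|^2=\|\nabla\psi\|^2+\int\psi^\dagger\Big[\alpha'^2+\frac{2s(\vec\sigma\cdot\mathbf L+1)}{r^2}\Big]\psi .$$

The spin-orbit terms agree. The remaining difference is $\alpha'^2+s(1-s)/r^2-s'/r=\Phi$. Hence

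$$\|\nabla(\Xi\psi)\|^2-\int\Phi|\psi|^2=\|\hat Q\psi\|^2 .\tag{9}$$

This is our 3D form of the AC condition.

We define $\hat H_\infty=\hat Q^\dagger\hat Q$. The operator $\hat Q^\dagger$ has domain $H^1$, on which it is closed (see below), and $\hat Q$ is its adjoint. Thus $\hat Q$ acts on every square-integrable $\psi$ for which $\hat Q\psi$, evaluated away from the sites, is square integrable. This permits a $1/r$ singularity at each site, which is the trace left by the resonant well [12].

***Flat band.*** By Eq. (7), the zero modes are the normalizable functions $\psi=\rho^{1/2}\chi$ with $\vec\sigma\cdot\nabla\chi=0$ away from the sites.

Near a site, decompose $\chi$ into eigenspaces of $\vec\sigma\cdot\mathbf L$, with eigenvalues $\mu=0,1,2,\dots$ and $\mu=-2,-3,\dots$. The component with eigenvalue $\mu$ varies as $r^\mu$. Since $\rho^{1/2}\propto r$, normalizability allows precisely $\mu\ge-2$. So $\chi$ is smooth apart from a pole $\vec\sigma\cdot\mathbf r\,\zeta/r^3$, with $\zeta$ a constant spinor. Equivalently,

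$$\vec\sigma\cdot\nabla\chi=4\pi\sum_{\mathbf X}e^{i\mathbf k\cdot\mathbf X}\,\delta(\mathbf r-\mathbf X)\,\zeta,\tag{10}$$

where $\mathbf X$ runs over the sites. For $\mathbf k\neq0$, Fourier transformation gives one solution for each $\zeta$. Up to a constant factor,

$$\psi_{\mathbf k}=\rho^{1/2}\sum_{\mathbf G}\frac{\vec\sigma\cdot(\mathbf k+\mathbf G)}{|\mathbf k+\mathbf G|^2}\,e^{i(\mathbf k+\mathbf G)\cdot\mathbf r}\,\zeta .\tag{11}$$

The sum over reciprocal lattice vectors, understood as a distribution, is a quaternionic analogue of an elliptic function [13]. At $\mathbf k=0$, integrating Eq. (10) over the cell forces $\zeta=0$, and the solutions are

$$\psi_{\mathbf 0}=\rho^{1/2}\times(\text{constant spinor}).\tag{12}$$

There are thus exactly two zero modes at every $\mathbf k$. Their span is continuous at $\mathbf k=0$, where the $\mathbf G=0$ term dominates Eq. (11).

The need for the well is now clear. In 2D the corresponding pole is of first order, and a simple zero of the envelope cancels it. In 3D the pole is of second order, while our dark state supplies only one power of $r$, because $s\le1$. The remaining $e$ amplitude behaves as $1/r+O(r)$. This is the wavefunction of a zero-energy $s$-wave resonance.

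***Energy gap.*** The operators $\hat Q^\dagger\hat Q$ and $\hat Q\hat Q^\dagger$ have the same nonzero spectrum. It therefore suffices to prove

$$\|\hat Q^\dagger\eta\|^2\ge q^2\|\eta\|^2 .\tag{13}$$

Use Eq. (8) with the lower sign. At orbital angular momentum $l$ we have $\vec\sigma\cdot\mathbf L\le l$, so

$$\mathbf L^2-2s\,\vec\sigma\cdot\mathbf L\ge l(l-1)\ge0 .$$

The angular terms are therefore nonnegative on every sphere $r<R$, and they are manifestly so for $r\ge R$. Dropping them leaves independent problems on the rays from the site to the cell boundary, as in Dyson's treatment of the hard-sphere gas [14]. With $u=\rho^{1/2}\eta$ and $\omega=r^2/\rho$,

$$\|\hat Q^\dagger\eta\|^2\ge\int d\mathbf n\int_0^{\ell}\omega|\partial_ru|^2dr,\qquad \|\eta\|^2=\int d\mathbf n\int_0^{\ell}\omega|u|^2dr,\tag{14}$$

where $\ell=\ell(\mathbf n)\le R_c$ is the length of the ray. The weight satisfies $\omega'/\omega=2(1-s)/r$, which vanishes for $r\le b$ and is at most $2/r$ elsewhere.

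Introduce the comparison function

$$h(r)=\begin{cases}\sin qr,& r\le b,\\[2pt] h_0\,r^{-1}\sin[q(r-b)+\gamma],& r\ge b,\end{cases}$$

with $h_0$ fixed by continuity. The choice of $\gamma$ makes $h'$ continuous too. Equation (4) ensures $h>0$ on $(0,R_c]$, $h'>0$ for $r\le b$, and $h'(R_c)\ge0$. For $r>b$ we have $(r^2h')'=-q^2r^2h<0$, so $h'\ge0$ on the whole interval. The bound on $\omega'/\omega$ then gives $-(\omega h')'\ge q^2\omega h$.

For $u$ vanishing near $r=0$, it follows that

$$\int_0^\ell\omega|u'|^2=\int_0^\ell\omega h^2\Big|\Big(\frac uh\Big)'\Big|^2-\int_0^\ell\frac{(\omega h')'}{h}|u|^2+\frac{\omega h'}{h}|u|^2\Big|_{r=\ell}\ \ge\ q^2\int_0^\ell\omega|u|^2 .$$

This proves Eq. (13).

In the core $r<b$ the weight $\omega$ is constant, so Eq. (14) and the one-dimensional Hardy inequality give $\|\eta/r\|_{r<b}\le2\|\hat Q^\dagger\eta\|$. Hence $\|\nabla\eta\|\le c(\|\hat Q^\dagger\eta\|+\|\eta\|)$, and $\hat Q^\dagger$ is closed on $H^1$, as claimed.

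We have shown that $\hat H_\infty$ has a flat doublet at zero energy and no other spectrum below $q^2$. The Supplementary Material transfers this to finite $V$, proving Eq. (5) and the convergence in (iii).

***Topological invariant.*** Since $\mathbf n$ is odd under $\mathbf r\to-\mathbf r$, the Hamiltonian commutes with the inversion

$$\hat P:\ (\Psi_e,\Psi_g)(\mathbf r)\mapsto(-\Psi_e,\Psi_g)(-\mathbf r).$$

This commutes with $\hat\theta$ and acts on the dark amplitude as $\psi(\mathbf r)\mapsto\psi(-\mathbf r)$.

By the Fu–Kane criterion [15], $(-1)^{\nu_0}$ is the product of the parities of the filled doublet at the eight time-reversal-invariant momenta. Each weak index is given by the product over four of these, lying on a plane that avoids $\mathbf k=0$.

At $\mathbf k=0$ the states (12) are even. At the other seven momenta the set $\{\mathbf k+\mathbf G\}$ is symmetric under a change of sign, so the states (11) are odd. Therefore $(-1)^{\nu_0}=(-1)^7=-1$ and the weak indices vanish. The Supplementary Material shows that the parities are the same at large finite $V$, which establishes (ii).

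***Upper limit on the gap.*** To judge the size of the gap in Eq. (6), we apply the sum-rule method of Onishi and Fu [16] on a plane in the Brillouin zone. Consider any bounded periodic potential with TRS, for any number of internal states, whose lowest two bands form a strong topological insulator with gap $\Delta$.

Let $\mathbf a$ be a shortest lattice vector. The planes $\mathbf k\cdot\mathbf a=0$ and $\mathbf k\cdot\mathbf a=\pi$ are tori of area $\mathcal A=4\pi^2|\mathbf a|/v$, and one of them has a nontrivial 2D invariant [2]. Let $g_{ij}=\frac12\mathrm{Tr}\,\partial_i\mathcal P\,\partial_j\mathcal P$ be the in-plane quantum metric of the band projector $\mathcal P$. Yu, Herzog-Arbeitman and Bernevig [17] proved that a nontrivial invariant implies $\int\mathrm{tr}\,g\;d^2k\ge4\pi$.

Second-order perturbation theory in $\mathbf k$ gives, for each in-plane direction $j$,

$$\partial_j^2(E_1+E_2)=4-2\sum_{n\le2<m}\frac{|\langle m|\partial_j\hat H_{\mathbf k}|n\rangle|^2}{E_m-E_n}\le4-2\Delta\,g_{jj}.$$

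The left side integrates to zero over the torus, so $\Delta\le\mathcal A/\pi$. Every 3D lattice has $|\mathbf a|\le2^{1/6}v^{1/3}$, the value for the densest lattice packing. Hence

$$\Delta\le\frac{2^{1/6}\,4\pi}{(6\pi^2)^{2/3}}\,E_F<0.93\,E_F.\tag{15}$$

The flat band thus has a gap within a factor of four of the largest possible at this filling, even among dispersive bands.

***General crystals.*** The construction does not need inversion symmetry. Place $N_s$ sites anywhere in the unit cell, and let $2R$ be their least separation. The gap estimate applies to each Voronoi cell separately.

Equation (10) now has one source spinor per site. At $\mathbf k\ne0$ all of these are free. At $\mathbf k=0$ they must sum to zero, and the constant solution restores the count. There are therefore exactly $2N_s$ zero modes at every $\mathbf k$, two per hedgehog, just as a Landau level has one state per flux quantum. Equation (5) holds with $E_2$ and $E_3$ replaced by $E_{2N_s}$ and $E_{2N_s+1}$.

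To find the invariant, shrink the spheres and move the sites continuously onto a Bravais lattice with $N_s$ sites per original cell. For large $V$ the gap stays open along this compact path. Enlarging a unit cell does not alter the strong invariant, so $\nu_0=1$ for every arrangement.

***Implementation.*** Finitely many plane waves suffice. At fixed $V$, replace $\hat M$ by a Fejér mean $\hat M_J$ of its Fourier series, which preserves its symmetries. The Hölder and Sobolev inequalities give

$$|\langle\Psi|\hat M-\hat M_J|\Psi\rangle|\le c\,\|\hat M-\hat M_J\|_{L^{3/2}}\,\|\Psi\|_{H^1}^2,$$

and the $L^{3/2}$ norm tends to zero as $J\to\infty$. The low bands therefore converge uniformly in $\mathbf k$, and the invariant is unchanged. For any $\delta>0$, there is thus a four-state bcc lattice with finitely many Fourier components that is a strong topological insulator with $\Delta>E_F/4$ and $W<\delta\Delta$.

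These components can in principle be driven by Raman pairs and state-dependent lattices [3,18]. The cost is a more elaborate optical field than in the single-frequency ytterbium scheme of Ref. [3]. Each momentum transfer is limited to two photon momenta, so a flatter band needs a larger lattice constant, which lowers $E_F$ relative to the photon recoil energy. We have not evaluated the constant in Eq. (5) or minimized the number of beams.

Some limiting process is unavoidable for exact flatness. Thomas's absolute-continuity argument [19], which applies equally to matrix potentials, excludes a flat band for every bounded periodic $\hat M$.

To conclude, four dressed atomic states support a 3D strong $\mathbb Z_2$ band that is provably gapped and can be made arbitrarily flat while the gap remains a fixed fraction of the Fermi energy. To our knowledge, $\hat H_\infty$ is the first local periodic Hamiltonian with an isolated, exactly flat band of this topological class.

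At partial filling, interactions that are large compared with $W$ and small compared with $\Delta$ become the only relevant energy scale. Equation (11) gives explicit wavefunctions for that problem. Whether its ground states include the fractional topological insulators conjectured in Ref. [8] remains open.

## Supplementary Material

Here we derive Eq. (5), the parities at finite $V$, and the convergence to the flat band. We take $V$ large enough that $\epsilon<b/2$.

Any $\Psi\in H^1$ can be written as $\Xi\psi+\Xi_\perp\phi$, with $\psi,\phi\in H^1$ by Hardy's inequality. In the core, $\Xi\psi$ is purely $e$ and $\Xi_\perp\phi$ is purely $g$. Equation (9) then gives

$$\langle\Psi|\hat H_V|\Psi\rangle=\|\hat Q\psi\|^2-V\!\int_{r<\epsilon}\!|\psi|^2+X+\|\nabla(\Xi_\perp\phi)\|^2+\int(V-\Phi)|\phi|^2,\tag{16}$$

where $X=2\,\mathrm{Re}\int\nabla(\Xi\psi)^\dagger\cdot\nabla(\Xi_\perp\phi)$.

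***The resonant channel.*** In the core, let $\hat\Pi$ project onto $\vec\sigma\cdot\mathbf L=-2$. The matrix $\Xi$ maps this channel to the $s$ wave of $e$, and all other channels to $l\ge1$. In this channel $\psi=\vec\sigma\cdot\mathbf n\,F(r)/r$ and $\hat Q\psi=F'/r$.

Define $\hat Q_\epsilon$ by replacing $F'$ with $F'-wF$ in this channel alone, where

$$w=\sqrt V\cot(\sqrt V r)\quad(r<\epsilon),\qquad w=0\quad(r\ge\epsilon).$$

The function $w$ is continuous, satisfies $0\le w\le1/r$, and obeys $w'+w^2=-V$ for $r<\epsilon$. Integration by parts gives

$$\|\hat Q\psi\|^2-V\!\int_{r<\epsilon}\!|\psi|^2=\|\hat Q_\epsilon\psi\|^2-\langle\psi|\hat T|\psi\rangle,\qquad \hat T=V\,1_{r<\epsilon}(1-\hat\Pi).\tag{17}$$

The adjoint is modified only on the $s$-wave part $Y(r)/r$ of $\eta$, where $Y'$ becomes $Y'+wY$. Since $w'\le0$,

$$\|\hat Q_\epsilon^\dagger\eta\|^2=\|\hat Q^\dagger\eta\|^2+4\pi\int_0^\epsilon(w^2-w')|Y|^2dr\ge q^2\|\eta\|^2 .$$

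In particular, $\hat Q_\epsilon^\dagger$ is also closed on $H^1$.

The zero modes of $\hat Q_\epsilon$ are those of $\hat Q$ with the pole term multiplied by $\sin(\sqrt Vr)$ for $r<\epsilon$. There are two of them, and they lie in $H^1$. Let $\hat S$ be the self-adjoint operator with quadratic form $\|\hat Q_\epsilon\psi\|^2$ on $H^1$. It has these two zero modes and no other spectrum below $q^2$.

***The other channels.*** We need two bounds on $\hat T$.

First, let $\xi(r)$ be a smooth cutoff with $0\le\xi\le1$, equal to 1 for $r<b/2$ and supported in $r<b$. The function $f=\Xi\,\xi(1-\hat\Pi)\psi$ contains only $l\ge1$. A square well of radius $\epsilon$ binds no such state unless its depth exceeds $\pi^2/\epsilon^2=4V$. Hence $\langle\psi|\hat T|\psi\rangle\le\frac14\|\nabla f\|^2$. By Eq. (9), $\|\nabla f\|\le\|\hat Q_\epsilon\psi\|+c\|\psi\|$. Therefore

$$\hat T\le\tfrac12\hat S+c_1,\tag{18}$$

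with $c_1$ independent of $V$ and $\mathbf k$.

Second, let $\hat P_<$ project onto the spectrum of $\hat S$ up to $\Lambda=8(q^2+2c_1)$, and set $\hat P_>=1-\hat P_<$. For $\psi$ in the range of $\hat P_<$, put $f=\Xi(1-\hat\Pi)\psi$ in the core. In these channels $\hat S$ acts on the $e$ amplitude as $-\nabla^2$, so

$$\|(\nabla^2)^jf\|_{r<b}\le\Lambda^j\|\psi\|\qquad(j=0,1,2).$$

Interior elliptic regularity gives $|\nabla f|\le c\|\psi\|$ for $r<b/2$. Also $f(0)=0$, because $f$ has no $s$ wave. Hence

$$\hat P_<\hat T\hat P_<\le cV\epsilon^5\le cV^{-3/2}.\tag{19}$$

Since $\hat T\ge0$, we have $\hat T\le3\hat P_<\hat T\hat P_<+\frac32\hat P_>\hat T\hat P_>$. Equations (18) and (19) then yield

$$\hat T\le cV^{-3/2}\hat P_<+\big(\tfrac34\hat S+\tfrac32c_1\big)\hat P_> .\tag{20}$$

***The bright states.*** Because $\Xi^\dagger\Xi_\perp=0$, the cross term $X$ contains no product $\nabla\psi^\dagger\cdot\nabla\phi$. Its coefficient matrices, $\Xi^\dagger\nabla\Xi_\perp$ and $\nabla\Xi^\dagger\cdot\nabla\Xi_\perp$, are smooth and vanish outside the shell $b\le r\le R$. We can therefore move all derivatives off $\phi$ by integration by parts.

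Applying $\|\nabla f\|=\|\vec\sigma\cdot\nabla f\|$ to $f=(1-\xi)\psi$ bounds the norm of $\nabla\psi$ on the shell by $\|\hat Q_\epsilon\psi\|+c\|\psi\|$. Thus

$$|X|\le c\big(\|\hat Q_\epsilon\psi\|+\|\psi\|\big)\|\phi\|\le\frac V2\|\phi\|^2+\frac cV\langle\psi|\hat S+1|\psi\rangle .\tag{21}$$

***The bands.*** Insert Eqs. (17), (20) and (21) into Eq. (16), and drop $\|\nabla(\Xi_\perp\phi)\|^2$. The resulting lower bound is block diagonal. Its three blocks are bounded below as follows:

- On the range of $\hat P_<$, by $\hat S-c/V$.
- On the range of $\hat P_>$, by $(\frac14-c/V)\Lambda-\frac32c_1-c/V$.
- On the bright states, by $V/2-\max\Phi$.

The last two exceed $q^2$ for large $V$. The min-max principle gives $E_1\ge-c/V$ and $E_3\ge q^2-c/V$.

For the upper bound, take $\Psi=\Xi\psi$ with $\psi$ a zero mode of $\hat Q_\epsilon$. Equations (16) and (17) give

$$\langle\Psi|\hat H_V|\Psi\rangle=-\langle\psi|\hat T|\psi\rangle\le0$$

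on this two-dimensional trial space. Hence $E_2\le0$, which completes the proof of Eq. (5).

At a time-reversal-invariant momentum the trial space has the parity of the states (11) or (12). That parity sector therefore contains two eigenvalues that are at most zero. Since $E_3>0$, they are $E_1$ and $E_2$, so the parities are those found in the main text.

Finally, Eq. (5) implies that a normalized trial state has weight at most $c/V$ outside the lowest two bands. It also differs from the corresponding zero mode of $\hat H_\infty$ only for $r<\epsilon$, by a squared norm of at most $c\epsilon$, because the function $F$ of that zero mode is constant throughout the core. The projector onto the lowest two bands therefore converges in norm, uniformly in $\mathbf k$, to the projector onto the flat band $\Xi\psi_{\mathbf k}$.
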